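# Dynamic Watermarking with Unknown, Non-Gaussian Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines when a private random input, or watermark, protects a partially observed cyber-physical system (CPS) whose noise is not Gaussian. The attacker may control every sensor and may use any causal, randomized strategy. We show that a plant can be protected for every noise distribution if and only if it is right invertible. For such a plant, white Gaussian watermarking of any positive power suffices, together with two tests that use a single number about the noise: the power of the nominal residual. Every attack that passes these tests adds distortion of zero power. The noise may be discrete, heavy tailed, or dependent over time. For every other plant, we construct bounded noise with prescribed covariance and an attack that no randomized controller can detect. We also give a sequential detector with a guaranteed false alarm probability.

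## I. Introduction

A controller that cannot trust its sensors can add a secret random signal to its input and look for the response in the reported measurements. Mo and Sinopoli [1] introduced this defense against replay attacks. Satchidanandan and Kumar [2] showed that it can withstand arbitrary sensor attacks: for several classes of linear systems with Gaussian noise, an attacker who passes two second-moment tests can only add distortion of zero power. Real noise is seldom exactly Gaussian, and its distribution is seldom known. An attacker who does know the distribution can use it to separate the watermark from the noise.

In this paper, we ask whether the zero-power guarantee holds for partially observed plants with arbitrary noise. We prove that it holds for every right invertible plant, under any independent and identically distributed (i.i.d.) watermark with an everywhere positive density. The system checks that its residual has at most the nominal power and is empirically independent of the watermark. It never models or estimates the noise distribution. We also prove that, without right invertibility, some noise distribution defeats every defense, even a defense designed for that distribution.

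Our starting point is an idea of Chen, Kar, and Moura [3]. Their attacker runs a filter of its own, whose innovation is unaffected by the attack, and the system's residual is the nominal residual plus a bias that the attacker controls. They use this structure to compute optimal attacks on a $\chi^2$ detector. We use it for the defender. It removes the feedback loop and shows that every attack is a causal transformation of one fixed signal, the sum of the noise and the watermark response. We then adapt two classical arguments on the comparison of statistical experiments. The flat-prior argument behind the convolution theorem for location families [4], [5] shows that an attack that passes the tests must reproduce the whole noise distribution. The equality case of Blackwell's theory [6] shows that it must then reproduce the noise itself.

Existing guarantees restrict the noise, the observations, or the attack. Reference [2] treats Gaussian scalar, ARX, and ARMAX systems, partially observed single-input single-output systems, and fully observed multivariable systems. It also discusses a possible extension to non-Gaussian noise. The closest work is [7], which shows that the guarantee can fail when the watermark is not suited to the noise. For *perfectly observed* linear systems, [7] gives necessary and sufficient conditions on the watermark for a *given* noise distribution. Reference [8] covers partially observed multivariable Gaussian systems under a parametric attack model, and [9] allows an uncertain measurement noise covariance. References [10] and [11] treat replay-type attacks on time-varying and nonlinear systems.

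To our knowledge, no earlier result proves the guarantee against arbitrary attacks for partially observed plants with general noise, even when the noise distribution is known. Partial observation makes the residual a dependent process, which a nonlinear attacker can predict better than a Kalman filter can. Our result overcomes this difficulty and also removes the need to know the distribution.

Section II gives the model and states the problem. Section III describes the effect of an attack. Section IV proves the security theorem and its converse, and Section V gives finite-time results. Section VI presents an example, and Section VII concludes.

## II. Background

### A. Notation

We write $|\cdot|$ for the Euclidean norm and $\|X\|=(\mathbb E|X|^2)^{1/2}$. For a sequence $x$, we write $x_{a:b}=(x_a,\dots,x_b)$ and $x_{\le b}=(\dots,x_{b-1},x_b)$. The symbol $\lambda$ is the unit delay, and $\mathrm i=\sqrt{-1}$. All strategies are measurable.

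### B. System Model

For $t\ge0$, the plant is

$$
\begin{aligned}
x_{t+1}&=Ax_t+f_t(\widetilde y_{0:t})+Bu_t+\Gamma a_t+w_t,\\
\widetilde y_t&=Cx_t+v_t,\qquad y_t=\widetilde y_t+\Psi a_t .
\end{aligned}\tag{1}
$$

Here $x_t\in\mathbb R^n$ is the state, $u_t\in\mathbb R^m$ is the input, and $a_t$ is the attack. The true and reported measurements are $\widetilde y_t,y_t\in\mathbb R^p$. The known functions $f_t$ are arbitrary. The choice $f_t=0$ gives a linear plant. The choice $A=0$, $C=I$, $v_t=0$ gives a fully observed nonlinear plant with additive input and noise.

The system runs the observer

$$
\widehat x_{t+1}=A\widehat x_t+f_t(y_{0:t})+Bu_t+Kr_t,\qquad r_t=y_t-C\widehat x_t,\qquad \widehat x_0=0,\tag{2}
$$

where $K$ is any gain for which $F=A-KC$ is Schur stable.

**Assumption 1.** The process $(w_t,v_t)_{t\in\mathbb Z}$ is stationary, with zero mean and finite second moments. Its remote past $\bigcap_{t}\sigma\big((w,v)_{\le t}\big)$ is trivial.

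This covers i.i.d. noise with any zero-mean, finite-variance distribution, and stable linear filters of such noise. The components $w_t$ and $v_t$ may be dependent.

**Assumption 2.** The observer starts in steady state: $x_0=\sum_{j\ge1}F^{j-1}(w_{-j}-Kv_{-j})$.

Without an attack, the residual $r_t$ then equals the *nominal residual*

$$
\nu_t=v_t+\sum_{j\ge1}CF^{j-1}(w_{t-j}-Kv_{t-j}).\tag{3}
$$

The process $(\nu_t)_{t\in\mathbb Z}$ is stationary and centered. Its remote past is trivial, so it is ergodic. By the reverse martingale theorem,

$$
\mu_t:=\big\|\mathbb E[\nu_t\mid\nu_{\le0}]\big\|\to0\qquad(t\to\infty).\tag{4}
$$

**Assumption 3.** The system knows $A,B,C$, the functions $f_t$, and the number $\rho=\mathbb E|\nu_0|^2$.

For i.i.d. noise, $\rho$ is determined by the noise covariance.

The input is $u_t=\bar u_t+\eta_t$, where $\bar u_t$ is a public function of $y_{0:t}$, and $\eta_t$ is a function of $y_{0:t}$ and a private random seed. The seed is independent of the noise. Every randomized controller has this form. A *defense* is such a controller together with a test based on the reports and the seed.

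The plant is *right invertible* if the rational matrix $C(zI-A)^{-1}B$ has rank $p$. For example, every single-output plant with a nonzero transfer function is right invertible. Define

$$
G(\lambda)=\sum_{j\ge1}G_j\lambda^j,\qquad G_j=CF^{j-1}B .
$$

Since $G(1/z)=\big(I+C(zI-A)^{-1}K\big)^{-1}C(zI-A)^{-1}B$, right invertibility is equivalent to $G$ having rank $p$.

### C. Attacker Model

**Assumption 4.** The attack $a_t$ is a function of $\widetilde y_{0:t}$ and a private seed $\omega$, which is independent of the noise and of the system's seed.

The strategy may depend on the model, the noise distribution, the control law, and the tests. We impose no linearity, stationarity, or moment condition on it. The attacker learns about $\eta_t$ only through the true measurements.

Following [2], we measure an attack by the bias $\epsilon_t=r_t-\nu_t$. The *distortion* is $D_T=\sum_{t<T}|\epsilon_t|^2$.

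### D. Problem Statement

A defense *secures* the plant if attack-free data pass its test with positive probability and, for every attack, $D_T/T\to0$ almost surely on the event that the test is passed. We determine which plants can be secured for every noise distribution, and we seek a defense that uses only the knowledge in Assumption 3.

## III. Attack Effect

As in [3], give the attacker its own observer:

$$
\check x_{t+1}=A\check x_t+f_t(\widetilde y_{0:t})+B\bar u_t+\Gamma a_t+Ks_t,\qquad s_t=\widetilde y_t-C\check x_t,\qquad\check x_0=0 .
$$

**Lemma 1.** *For every controller and every attack,*

$$
s_t=\nu_t+\sum_{j=1}^tG_j\eta_{t-j}.\tag{5}
$$

*The attacker can compute $s_{0:t}$ at time $t$, and $\epsilon_t$ is a function of $(\omega,s_{0:t})$.*

*Proof.* Subtracting the attacker's observer from (1) gives

$$
x_{t+1}-\check x_{t+1}=F(x_t-\check x_t)+B\eta_t+w_t-Kv_t,
$$

which yields (5). The estimate $\check x_t$ is a function of $(\omega,\widetilde y_{0:t-1})$. By induction, $(\omega,s_{0:t})$ and $(\omega,\widetilde y_{0:t})$ determine each other. Subtracting (2) from (1) gives

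$$
\begin{aligned}
\theta_{t+1}&=F\theta_t+(\Gamma-K\Psi)a_t+f_t(\widetilde y_{0:t})-f_t(y_{0:t}),\qquad\theta_0=0,\\
\epsilon_t&=C\theta_t+\Psi a_t .
\end{aligned}\tag{6}
$$

Every term in (6) is a function of $(\omega,\widetilde y_{0:t})$. ∎

Equation (6) also gives the distortion a physical meaning. Suppose that $f_t=0$, $\Gamma=0$, and $A$ is stable. Then $\theta_{t+1}=A\theta_t-K\epsilon_t$. If $\epsilon$ has zero power, so do the estimation bias $\theta$ and the falsification $y-\widetilde y$. In general, an attack with $\epsilon\equiv0$ leaves all of the system's data unchanged, so no defense can detect it.

## IV. Distribution-Free Security

### A. Main Results

Let $\eta_t=e_t$, where the $e_t$ are i.i.d. with an everywhere positive density on $\mathbb R^m$. One choice is $e_t\sim\mathcal N(0,\sigma^2I)$ with any $\sigma>0$.

Enumerate as $(L_q,\xi_q,\zeta_q)$, $q=1,2,\dots$, all triples with $L\ge1$, $\xi\in\mathbb Q^{pL}$, and $\zeta\in\mathbb Q^{mL}$. For the $q$th triple $(L,\xi,\zeta)$, define

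$$
\Pi_T=\frac1T\sum_{t<T}|r_t|^2,\qquad
\Delta_{q,T}=\frac1T\sum_{t=0}^{T-L}\exp(\mathrm i\xi^\top r_{t:t+L-1})\Big(\exp(\mathrm i\zeta^\top e_{t:t+L-1})-\mathbb E\exp(\mathrm i\zeta^\top e_{0:L-1})\Big).
$$

The system applies a power test and an independence test:

$$
\limsup_{T\to\infty}\Pi_T\le\rho,\qquad \lim_{T\to\infty}\Delta_{q,T}=0\ \text{ for every }q.\tag{7}
$$

**Theorem 1 (Security).** *Let the plant be right invertible, and let Assumptions 1–4 hold. Attack-free data satisfy (7) almost surely. For every attack, $D_T/T\to0$ almost surely on the event (7).*

**Theorem 2 (Converse).** *Suppose that the plant is not right invertible and that $\Psi$ has full row rank. Fix any $\Sigma_w\succeq0$ and $\Sigma_v\succ0$. There exist mutually independent, bounded, zero-mean i.i.d. noises $w,v$ with these covariances, and an attack, such that under every controller:*

1. *the reports, the inputs, and the system's seed have exactly their attack-free joint distribution;*
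2. *$\lim_T D_T/T\ge4\lambda_{\min}(\Sigma_v)$ almost surely.*

The condition on $\Psi$ means that every sensor is compromised. The two theorems give the following characterization.

**Corollary 1.** *If $\Psi$ has full row rank, the following are equivalent.*

1. *The plant is right invertible.*
2. *A Gaussian watermark of any positive power, with the tests (7), secures the plant for every noise satisfying Assumption 1.*
3. *For each bounded, zero-mean i.i.d. noise, some defense secures the plant.*

The proof of Theorem 1 uses the model only through Lemma 1, the stated properties of $\nu$, and a delayed right inverse of $G$. It therefore also covers $\eta=N(\lambda)e$ for any causal filter with $N(0)=I$, with $GN$ in place of $G$. This includes the usual controller $u_t=L_c\widehat x_t+e_t$, in which the estimate depends on past watermarks.

### B. Intermediate Results

Assume that the plant is right invertible. There are then an integer $k\ge1$ and a power series $R(\lambda)=\sum_{j\ge0}R_j\lambda^j$ such that $G(\lambda)R(\lambda)=\lambda^kI$. We do not require $R$ to be stable.

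Fix $L\ge1$. For $h=h_{1:L}\in\mathbb R^{pL}$, define

$$
(\mathcal Jh)_t=\sum_{l=1}^LR_{t+k-l}h_l,\qquad 1-k\le t\le L-1,
$$

with $R_j=0$ for $j<0$. The response of $G$ to the input $\mathcal Jh$ is zero at times $t\le0$ and is $h_t$ at times $1\le t\le L$. In particular, $\mathcal J$ is injective.

Extend the watermark to an i.i.d. sequence on $\mathbb Z$. Its values at negative times are never applied to the plant. Decompose it uniquely as

$$
e_{1-k:L-1}=\mathcal Jg+e^\perp,\qquad g\in\mathbb R^{pL},\qquad \mathcal J^\top e^\perp=0 .
$$

Given $e^\perp$, the vector $g$ almost surely has an everywhere positive density $\gamma(\cdot\mid e^\perp)$. Define

$$
V=(\nu_{1:L}+g,\ \nu_{\le0},\ e^\perp),\qquad V'=(r_{1:L}+g,\ r_{\le0},\ e^\perp).\tag{8}
$$

The variable $V$ contains everything relevant to $g$ that the attacker can learn in a window of length $L$. The variable $V'$ is its reported counterpart.

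We call a stationary law $Q$ of a two-sided sequence $(\nu,e,r)$ *admissible* if it has the following properties:

- **(Q1)** The pair $(\nu,e)$ has its true law. In particular, $\nu$ and $e$ are independent.
- **(Q2)** The processes $r$ and $e$ are independent, and $\mathbb E_Q|r_0|^2\le\rho$.
- **(Q3)** For every $L$, the variables $g$ and $V'$ are conditionally independent given $V$.

To obtain bounds that are uniform over attacks, we allow the attack to change with the horizon. Fix a sequence of attacks on a common probability space, and horizons $T_j\ge j^2$. Quantities indexed by $T_j$ refer to the $j$th attack. Set $r_t=\nu_t$ for $t<0$. Let $Q_j$ be the empirical law of the shifts of $(\nu,e,r)$ by $0,\dots,T_j-1$. A subsequence is *passing* if, along it, $\limsup\Pi_{T_j}\le\rho$ and $\Delta_{q,T_j}\to0$ for every $q$.

**Lemma 2.** *Almost surely, every passing subsequence has a further subsequence along which $Q_j$ converges weakly to an admissible law.*

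**Lemma 3.** *Under an admissible law, the processes $r$ and $\nu$ have the same distribution.*

**Lemma 4.** *Under an admissible law, $r=\nu$ almost surely.*

The proofs are in Appendices A–C.

### C. Proof of Theorem 1

We first combine the lemmas.

**Lemma 5.** *Almost surely, $D_{T_j}/T_j\to0$ along every passing subsequence.*

*Proof.* Fix an outcome for which Lemma 2 holds and $T^{-1}\sum_{t<T}|\nu_t|^2\to\rho$. It suffices to consider a passing subsequence along which $Q_j$ converges to an admissible $Q$. By Lemma 4, $\mathbb E_Q|r_0+\nu_0|^2=4\rho$. The function $|r_0+\nu_0|^2$ is continuous and nonnegative, so

$$
\liminf\mathbb E_{Q_j}|r_0+\nu_0|^2\ge4\rho .
$$

The parallelogram identity now gives

$$
\limsup\frac{D_{T_j}}{T_j}
=\limsup\mathbb E_{Q_j}\big[2|r_0|^2+2|\nu_0|^2-|r_0+\nu_0|^2\big]\le0.\qquad∎
$$

*Proof (Theorem 1).* The process $(\nu,e)$ is ergodic, because $\nu$ is ergodic and $e$ is i.i.d. and independent of $\nu$. Without an attack, $r=\nu$, so (7) follows from the ergodic theorem.

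Under an attack, apply Lemma 5 with that attack for every $j$ and with $T_j=j^2$. On the event (7), the whole sequence is passing, so $D_{j^2}/j^2\to0$. Since $D_T$ is nondecreasing, $D_T/T\to0$. ∎

### D. Proof of Theorem 2

We write the controller with $\bar u_t=0$ and $\eta_t=u_t$, so that the attack below does not depend on it. The attacker will recover one component of the sensor noise exactly and reverse its sign.

*A signal that the input cannot reach.* Since $G$ has rank less than $p$, there is a nonzero polynomial row vector $n(\lambda)$ with $n(\lambda)G(\lambda)=0$. Divide it by a power of $\lambda$ and rescale so that $n(0)=n_0^\top$ with $|n_0|=1$. Then multiply it by $\det(I-\lambda F)$, so that $n(\lambda)C(I-\lambda F)^{-1}$ is also a polynomial. By (3) and (5), there is an $\ell\ge1$ such that, for $t\ge\ell$, the attacker can compute

$$
z_t=n(\lambda)s_t=n(\lambda)\nu_t .
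$$

This is a fixed linear combination of $(w,v)_{t-\ell:t}$, in which $v_t$ has coefficient $n_0^\top$.

*The noise.* Put $c=\lambda_{\min}(\Sigma_v)$. Take bounded, zero-mean i.i.d. sequences $w_t$ and $v'_t$ with covariances $\Sigma_w$ and $\Sigma_v-cn_0n_0^\top$. For a large constant $M$, let $b_t\in\{-1,0,1\}$ be i.i.d. with

$$
\mathbb P(b_t=1)=\mathbb P(b_t=-1)=\frac{c}{2M^2}.
$$

Take the three sequences independent, and set $v_t=v'_t+Mb_tn_0$. The covariance of $v_t$ is $\Sigma_v$.

There are constants $c_0=1,c_1,\dots,c_\ell$ such that $z_t-M\beta_t$ is bounded independently of $M$, where

$$
\beta_t=\sum_{j=0}^\ell c_jb_{t-j}.
$$

The variable $\beta_t$ lies in a fixed finite set. For $M$ large enough, $z_t$ therefore determines $\beta_t$ for all $t\ge\ell$.

*Decoding.* For each guess $b'_{0:\ell-1}\in\{-1,0,1\}^\ell$, the attacker computes

$$
b'_t=\beta_t-\sum_{j=1}^\ell c_jb'_{t-j},\qquad t\ge\ell .
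$$

It discards the guess as soon as $b'_t\notin\{-1,0,1\}$. The true guess is never discarded.

The error $d_t=b'_t-b_t$ satisfies $\sum_jc_jd_{t-j}=0$ for $t\ge\ell$. Thus the entire error sequence is determined by the guess and $b_{0:\ell-1}$. Suppose that $d_t\ne0$ infinitely often. Almost surely, $b_t=\operatorname{sign}d_t$ at one of these times. Then $|b'_t|>1$, and the guess is discarded. Hence every guess is almost surely either discarded or eventually correct.

Let $\tau$ be the first $t\ge\ell$ at which all guesses surviving through time $t-1$ agree on $b'_{t-\ell:t-1}$. Then $\tau<\infty$ almost surely, and $\{\tau\le t\}$ is determined by $b_{0:t-1}$. At every time $t\ge\tau$, the attacker knows $b_t$.

*The attack.* Let $\widetilde b_t=b_t$ for $t<\tau$ and $\widetilde b_t=-b_t$ for $t\ge\tau$. The sign changes are predictable and $b_t$ is symmetric. So $\widetilde b$ has the law of $b$, and it is independent of $w$, $v'$, and the system's seed.

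Let $\widetilde\nu$ be the process (3) with $b$ replaced by $\widetilde b$. With $E_0=I$ and $E_j=-CF^{j-1}K$ for $j\ge1$,

$$
\widetilde\nu_t-\nu_t=-2M\sum_{j=0}^{t-\tau}E_jn_0b_{t-j},\tag{9}
$$

which the attacker knows at time $t$. It chooses

$$
a_t=\Psi^\top(\Psi\Psi^\top)^{-1}(\widetilde\nu_t-\nu_t-C\theta_t).
$$

By (6), this gives $r=\widetilde\nu$. Thus $r$ and the system's seed have their attack-free joint law. Equation (2) and the control law generate $(y,u)$ from these two objects by a fixed recursion, which proves the first claim.

Extending the sum in (9) to all $j\ge0$ changes it by a term that decays exponentially in $t-\tau$. By the ergodic theorem,

$$
D_T/T\to4c\sum_{j\ge0}|E_jn_0|^2\ge4c .\qquad∎
$$

## V. Finite-Time Performance

The tests (7) are asymptotic. This section gives a sequential version and shows that finitely many checks give any prescribed accuracy.

For false alarm control, suppose that the system also knows a constant $c_\nu>0$ such that

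$$
\operatorname{Var}\Big(\sum_{t<T}|\nu_t|^2\Big)\le c_\nu T\quad\text{for all }T.
$$

For i.i.d. noise, a bound on the fourth moments supplies such a constant. Fix $\alpha\in(0,1)$. At each time $T=j^2$, the detector raises an alarm if

$$
\Pi_T>\rho+\sqrt{6c_\nu/\alpha}\;j^{-1/4},
$$

or if, for some $q\le j$,

$$
|\Delta_{q,T}|>h_{q,j}:=\frac2j\sqrt{L_q\log\frac{8q(q+1)j(j+1)}{\alpha}} .
$$

**Theorem 3 (Finite-Time Detection).** *Under the hypotheses of Theorem 1, the following hold.*

1. *Given $c_\nu$, the probability that the detector ever raises a false alarm is at most $\alpha$. Under any attack, almost surely either it raises an alarm or $D_T/T\to0$.*
2. *For every $\delta>0$, there is an integer $J$, independent of the attack, such that for all $T\ge J^2$ and every attack,*

$$
\mathbb P\Big(\Pi_T\le\rho+\tfrac1J,\ \ \max_{q\le J}|\Delta_{q,T}|\le\tfrac1J,\ \ D_T>\delta T\Big)\le\delta .\tag{10}
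$$

*Proof.* Suppose first that there is no attack. By Chebyshev's inequality, the power checks fail with total probability at most $(\alpha/6)\sum_jj^{-3/2}<\alpha/2$.

Now condition on $\nu$. The summands of $\Delta_{q,T}$ are centered, and their real and imaginary parts each lie in an interval of length 2. They are independent within each residue class modulo $L_q$. Apply Hoeffding's bound $\mathbb E\exp(uX)\le\exp(u^2/2)$ for such a real variable $X$ [12] within each class, and Hölder's inequality across the classes. This gives

$$
\mathbb P(|\Delta_{q,T}|>h)\le4\exp\big(-Th^2/(4L_q)\big).
$$

At $T=j^2$ and $h=h_{q,j}$, the bound equals $\alpha/[2q(q+1)j(j+1)]$. Its sum over $q$ and $j$ is $\alpha/2$.

Under an attack, if no alarm occurs, the sequence $T_j=j^2$ is passing. Lemma 5 and the monotonicity of $D_T$ complete the proof of the first claim.

Suppose that the second claim fails. For each $j$, choose an attack and a horizon $T_j\ge j^2$ for which the event in (10), with $J=j$, has probability greater than $\delta$. With probability at least $\delta$, infinitely many of these events occur. Their indices form a passing subsequence along which $D_{T_j}/T_j>\delta$. This contradicts Lemma 5. ∎

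The second claim also shows that a sufficiently small error in $\rho$ is harmless. The integer $J$ depends on the noise distribution. The next section shows that this dependence is unavoidable.

## VI. Example

Consider the scalar plant $\widetilde y_t=u_{t-1}+v_t$, where $v_t$ is i.i.d. with zero mean and unit variance. With $K=0$, we have $\nu_t=v_t$, $\epsilon_t=a_t$, and $s_t=v_t+e_{t-1}$ for $t\ge1$. Unless stated otherwise, $e_t\sim\mathcal N(0,\sigma^2)$.

*Second-moment tests do not suffice.* Reference [7] showed that the Gaussian guarantee can fail for other noises. In this plant, the second-moment tests fail for every non-Gaussian noise. Suppress the time indices, and put

$$
\widehat e=\mathbb E[e\mid s],\qquad h=s-\frac{\sigma^2}{\mathbb E\,\widehat e^{\,2}}\,\widehat e .
$$

Then $\mathbb E[he]=\mathbb E[h\widehat e]=0$, so $\mathbb E[hv]=\mathbb E[hs]=\mathbb Eh^2$. The attack $a=-2h$ makes $r$ an i.i.d. centered sequence with unit variance that is uncorrelated with the watermark at every lag. Its distortion power is $4\mathbb Eh^2$.

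Tweedie's formula [13] gives $\widehat e=-\sigma^2p_s'(s)/p_s(s)$, where $p_s$ is the density of $s$. Hence $h=0$ only if $s$, and therefore $v$, is Gaussian. For every other noise, this attack has positive power and passes all second-moment tests. By Theorem 1, it fails the independence test in (7).

*No horizon suffices for all distributions.* Let $M\ge1$. Let $v_t=\pm M$ with probability $1/(2M^2)$ each, and $v_t=0$ otherwise. The attacker rounds $s_t$ to the nearest point $\widehat v_t\in\{-M,0,M\}$ and sets $a_t=-2\widehat v_t$.

As long as every watermark sample satisfies $|e_t|<M/2$, we have $r=-v$, which has the attack-free law. A bounded watermark is therefore defeated forever once $M$ is large enough. For the Gaussian watermark, the alarm probability of any detector over $T$ steps exceeds its false alarm probability by at most

$$
2T\exp\big(-M^2/(8\sigma^2)\big).
$$

With $M^2=16\sigma^2\log T$, this bound is $2/T$, while $D_T/T\to4$ in probability. So no rate of convergence in Theorem 1 holds uniformly over unit-variance noises.

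## VII. Conclusion

We have characterized the plants that watermarking can secure for every noise distribution: they are exactly the right invertible plants. For these plants, one watermark and two tests work against all causal attacks, and the system needs to know only the power of its nominal residual. For all other plants, bounded noise with any prescribed nonsingular sensor covariance can admit a perfectly undetectable attack of positive power. Two questions remain open here: sharp convergence rates over restricted classes of noise, and a description of the individual non-Gaussian distributions for which a plant that is not right invertible can still be secured.

## Appendix A: Proof of Lemma 2

We first specify an event of probability one. Fix $L$ and a function $\varphi(g)=\exp(\mathrm i\xi^\top g)$ with $\xi$ rational. Let $\bar\varphi(V)=\mathbb E[\varphi(g)\mid V]$ under the true law of $(\nu,e)$, choosing a version with $|\bar\varphi|\le1$. Let $\psi(V,V')$ be a complex exponential with rational frequencies in finitely many coordinates of $(V,V')$. There are countably many such choices.

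A superscript $\tau$ denotes evaluation on the sequences shifted by $\tau$. Define

$$
X_\tau=\big(\varphi(g^\tau)-\bar\varphi(V^\tau)\big)\,\psi(V^\tau,V'^\tau),\qquad
\mathcal H_\tau=\sigma(\omega,\nu_{\le\tau},e_{\le\tau-k}).
$$

Let $\tau\ge k$. By (5) and the construction of $\mathcal J$, the signal $s_{0:\tau+L}$ depends on $g^\tau$ and $\nu_{\tau+1:\tau+L}$ only through their sum. It is therefore measurable with respect to $\mathcal H_\tau\vee\sigma(V^\tau)$. By Lemma 1, so is $\epsilon_{\le\tau+L}$, and hence so is $V'^\tau$.

The pair $(\omega,e_{\le\tau-k})$ is independent of $(\nu,e_{\tau+1-k:\tau+L-1})$. Consequently,

$$
\mathbb E\big[\varphi(g^\tau)\mid\mathcal H_\tau\vee\sigma(V^\tau)\big]=\bar\varphi(V^\tau),
\qquad\text{so}\qquad \mathbb E[X_\tau\mid\mathcal H_\tau]=0 .
$$

For every $\tau\ge0$, we have $|X_\tau|\le2$, and $X_\tau$ is $\mathcal H_{\tau+L+k}$-measurable. Terms at least $L+k$ apart are thus orthogonal. For every attack,

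$$
\mathbb E\Big|\frac1T\sum_{\tau<T}X_\tau\Big|^2\le\frac{8(L+k)}T .
$$

Since $\sum_j1/T_j<\infty$, these averages tend to zero almost surely along $T_j$.

The function $\bar\varphi$ need not be continuous. For each integer $l\ge1$, choose a bounded continuous function $\varphi_l(\nu,e)$ with $\mathbb E|\bar\varphi(V)-\varphi_l|\le1/l$. By the ergodic theorem, almost surely the empirical law of $(\nu,e)$ converges weakly to its true law, and the time average of each $|\bar\varphi(V)-\varphi_l|$ converges to its mean. Fix an outcome for which all these countably many limits hold.

Consider a passing subsequence. The bound on $\Pi_{T_j}$ makes the empirical laws of $r_0$ tight. The same holds for each coordinate $r_t$, since shifting by $t$ changes at most $|t|$ terms of the average. Thus $(Q_j)$ is tight. Let $Q$ be a subsequential limit. It is stationary and satisfies (Q1).

Lower semicontinuity gives $\mathbb E_Q|r_0|^2\le\rho$. The limits $\Delta_{q,T_j}\to0$ show that the characteristic function of $(r_{0:L-1},e_{0:L-1})$ factors at all rational frequencies, for every $L$. By continuity and stationarity, $r$ and $e$ are independent. This proves (Q2).

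Finally, $(\varphi(g)-\varphi_l)\psi$ is a bounded continuous function of $(\nu,e,r)$. The limits fixed above give

$$
\big|\mathbb E_Q[(\varphi(g)-\varphi_l)\psi]\big|\le1/l .
$$

By (Q1), it follows that $|\mathbb E_Q[(\varphi(g)-\bar\varphi(V))\psi]|\le2/l$ for every $l$, so this expectation is zero. The functions $\psi$ determine finite complex measures. Hence $\mathbb E_Q[\varphi(g)\mid V,V']=\bar\varphi(V)$ for all rational $\xi$, which is (Q3). ∎

## Appendix B: Proof of Lemma 3

Let $Q$ be admissible, and write $\epsilon=r-\nu$. Fix $L$. Let $\gamma_M$ be the density of $\mathcal N(0,M^2I_{pL})$, and define a probability measure $Q^M$ by

$$
\frac{dQ^M}{dQ}=\frac{\gamma_M(g)}{\gamma(g\mid e^\perp)} .
$$

This density depends only on $e$. By (Q1) and (Q2), each of the processes $\nu$ and $r$ has the same law under $Q^M$ as under $Q$. Under $Q^M$, the variables $g$, $e^\perp$, and $\nu$ are independent, and $g\sim\mathcal N(0,M^2I)$. The density is also a function of $(g,V)$, so (Q3) continues to hold.

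Given $V$, the vector $\nu_{1:L}$ is a function of $g$, and $\epsilon_{1:L}$ is a function of $V'$. These two vectors are therefore conditionally independent given $V$. For $1\le t\le L$, put $\widehat\nu^M_t=\mathbb E_{Q^M}[\nu_t\mid V]$. With expectations and norms taken under $Q^M$,

$$
\rho\ge\mathbb E|r_t|^2=\rho+2\,\mathbb E\big[\epsilon_t^\top\widehat\nu^M_t\big]+\|\epsilon_t\|^2 .
$$

The Cauchy–Schwarz inequality gives

$$
\|\epsilon_t\|\le2\|\widehat\nu^M_t\|.\tag{11}
$$

We claim that $\|\widehat\nu_t^M\|\to\mu_t$ as $M\to\infty$. Since $e^\perp$ is independent of $(\nu,g)$ under $Q^M$, conditioning on $V$ amounts to conditioning on

$$
U_M=(\nu_{\le0},\ Z+\nu_{1:L}/M),
$$

where $Z$ is standard Gaussian and independent of $\nu$. By dominated convergence, the law of $(\nu,U_M)$ converges in total variation to that of $(\nu,U)$, where $U=(\nu_{\le0},Z)$.

For a function $\phi(\nu)$ with $|\phi|\le c$,

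$$
\big\|\mathbb E[\phi\mid U_M]\big\|^2=\max_{|h|\le c}\ \mathbb E\big[2\phi^\top h(U_M)-|h(U_M)|^2\big].
$$

Convergence in total variation makes the expectation converge uniformly in $h$. The left side therefore tends to $\|\mathbb E[\phi\mid\nu_{\le0}]\|^2$. Conditional expectation is a contraction in $L^2$, so truncation extends this limit to $\phi=\nu_t$. This proves the claim.

Now fix a block length $b$ and take $L\ge b$. The measure $Q^M$ couples the $Q$-laws of $r_{L-b+1:L}$ and $\nu_{L-b+1:L}$. By (11), the claim, and stationarity, the squared quadratic Wasserstein distance between the $Q$-laws of $r_{1:b}$ and $\nu_{1:b}$ is at most

$$
4\sum_{t=L-b+1}^L\mu_t^2 .
$$

By (4), this tends to zero as $L\to\infty$. All finite-dimensional distributions of $r$ and $\nu$ therefore agree. ∎

## Appendix C: Proof of Lemma 4

All expectations are under an admissible $Q$. Fix $L$. By (Q1), (Q2), and Lemma 3, the pairs $(e,\nu)$ and $(e,r)$ have the same law. Hence so do $(g,V)$ and $(g,V')$. Let $\pi_V$ be the conditional law of $g$ given $V$. The same kernel, evaluated at $V'$, is the conditional law of $g$ given $V'$.

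For a bounded function $\varphi$, write $\bar\varphi(V)=\int\varphi\,d\pi_V$. By (Q3),

$$
\bar\varphi(V')=\mathbb E[\varphi(g)\mid V']=\mathbb E[\bar\varphi(V)\mid V'] .
$$

Since $V$ and $V'$ have the same law,

$$
\mathbb E|\bar\varphi(V)-\bar\varphi(V')|^2=\mathbb E|\bar\varphi(V)|^2-\mathbb E|\bar\varphi(V')|^2=0 .
$$

Applying this to a countable determining family of functions gives $\pi_V=\pi_{V'}$ almost surely.

For a value $\mathbf v=(Y,\mathbf p,e^\perp)$ of $V$, let $\kappa_{\mathbf v}$ be the law of $Y-X$, where $X$ has the conditional law of $\nu_{1:L}$ given $\nu_{\le0}=\mathbf p$. Bayes' formula gives, for almost every $\mathbf v$,

$$
\pi_{\mathbf v}(dg)\ \propto\ \gamma(g\mid e^\perp)\,\kappa_{\mathbf v}(dg).
$$

The density $\gamma$ is everywhere positive, and $\kappa_{\mathbf v}$ is a probability measure. Dividing $\pi_{\mathbf v}$ by $\gamma$ and normalizing therefore recovers $\kappa_{\mathbf v}$. Since $V$ and $V'$ share the component $e^\perp$, we obtain $\kappa_V=\kappa_{V'}$ almost surely.

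Let $\bar\nu_L(\mathbf p)=\mathbb E[\nu_L\mid\nu_{\le0}=\mathbf p]$. Equating the last blocks of the means of $\kappa_V$ and $\kappa_{V'}$ gives

$$
\nu_L+g_L-\bar\nu_L(\nu_{\le0})=r_L+g_L-\bar\nu_L(r_{\le0}).
$$

By Lemma 3, both $\bar\nu_L(\nu_{\le0})$ and $\bar\nu_L(r_{\le0})$ have norm $\mu_L$. Stationarity then gives

$$
\|r_0-\nu_0\|=\|r_L-\nu_L\|\le2\mu_L .
$$

Letting $L\to\infty$ and using (4) proves that $r=\nu$ almost surely. ∎

## References

[1] Y. Mo and B. Sinopoli, "Secure control against replay attacks," in *Proc. 47th Allerton Conf. Communication, Control, and Computing*, 2009.

[2] B. Satchidanandan and P. R. Kumar, "Dynamic watermarking: Active defense of networked cyber-physical systems," *Proc. IEEE*, vol. 105, no. 2, 2017. arXiv:1606.08741.

[3] Y. Chen, S. Kar, and J. M. F. Moura, "Cyber physical attacks with control objectives," arXiv:1607.05927, 2016.

[4] C. H. Boll, *Comparison of Experiments in the Infinite Case and the Use of Invariance in Establishing Sufficiency*, Ph.D. dissertation, Stanford University, 1955.

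[5] E. Torgersen, *Comparison of Statistical Experiments*. Cambridge University Press, 1991.

[6] D. Blackwell, "Equivalent comparisons of experiments," *Ann. Math. Statist.*, vol. 24, no. 2, 1953.

[7] B. Satchidanandan and P. R. Kumar, "On the design of security-guaranteeing dynamic watermarks," *IEEE Control Systems Letters*, vol. 4, no. 2, 2020.

[8] P. Hespanhol, M. Porter, R. Vasudevan, and A. Aswani, "Dynamic watermarking for general LTI systems," in *Proc. IEEE Conf. Decision and Control*, 2017. arXiv:1703.07760.

[9] M. Olfat *et al.*, "Covariance-robust dynamic watermarking," arXiv:2003.13908, 2020.

[10] M. Porter, P. Hespanhol, A. Aswani, M. Johnson-Roberson, and R. Vasudevan, "Detecting generalized replay attacks via time-varying dynamic watermarking," arXiv:1909.08111, 2019.

[11] T. Chen, A. Cecilia, L. Wang, D. Astolfi, and Z. Liu, "A nonlinear incremental approach for replay attack detection," arXiv:2603.27708, 2026.

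[12] W. Hoeffding, "Probability inequalities for sums of bounded random variables," *J. Amer. Statist. Assoc.*, vol. 58, no. 301, 1963.

[13] B. Efron, "Tweedie's formula and selection bias," *J. Amer. Statist. Assoc.*, vol. 106, no. 496, 2011.
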